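\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bb}{\mathsf b}
\newcommand{\BB}{\mathsf B}
\newcommand{\dr}{\mathsf d}
\newcommand{\eps}{\varepsilon}

\title[Scalar curvature integrals under nonnegative Ricci curvature]
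{Sharp scalar curvature integrals on geodesic balls under
nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M^n$, $n\ge3$, be a complete noncompact manifold with nonnegative
Ricci curvature and asymptotic volume ratio $v$ close to one. We show
that the normalized scalar curvature integral over any geodesic ball is
at most $2n\omega_n(1-v)+C_n(1-v)^2$. Up to the same error, it is at
least $2n\omega_n$ times the volume deficit of the ball. The coefficient
and the order of the error are optimal. These bounds were previously
known under nonnegative sectional curvature. We also show that the
normalized integral is monotone in the radius up to a quadratic error
on each dyadic interval.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper $(M^n,g)$ is a smooth, connected, complete, noncompact
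Riemannian manifold without boundary, and $n\ge3$. Its sectional, Ricci
and scalar curvatures are $K$, $\Ric$ and $S$, and $\omega_n$ is the
volume of the Euclidean unit ball. Put
\[
 I_p(r)=\int_{B_p(r)}S\dd V,\qquad
 v_p(r)=\frac{\Vol B_p(r)}{\omega_nr^n}.
\]
If $\Ric\ge0$, then $v_p(r)$ decreases to the asymptotic volume ratio
$v$, which does not depend on $p$.

Yau \cite[Problem~9]{Yau92} and Naber \cite[Conjectures~2.18
and~3.5]{Nab20} asked whether a lower Ricci bound controls the
scale-invariant quantity $r^{2-n}I_p(r)$. For $K\ge0$ it is bounded by
a theorem of Petrunin \cite{Pet09}, and Y.~Jiang and Li \cite{JL26}
improved the bound to $C(n)(1-v)$. Q.~Hu \cite[Theorem~1.1]{Hu26} then
found the optimal coefficient. He proved that, if $K\ge0$ and $1-v$ is
small,
\begin{equation}\label{eq:main}
 \begin{aligned}
 I_p(r)&\le\bigl[2n\omega_n(1-v)+C_n(1-v)^2\bigr]r^{n-2},\\
 I_p(r)&\ge\bigl[2n\omega_n(1-v_p(r))-C_n(1-v)^2\bigr]r^{n-2}.
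 \end{aligned}
\end{equation}
His proof uses the convexity of Busemann functions, both to produce
bi-Lipschitz coordinates and to control the quadratic terms in the
curvature. This convexity is not available under a Ricci bound.

For $\Ric\ge0$ some volume hypothesis is necessary, by examples of
Hao--Zhu \cite{HZ26} and Xu \cite{Xu26a}. The noncollapsed question has
recently been answered. W.~Jiang and Liu \cite{JLiu26} treated K\"ahler
manifolds and Qin \cite{Qin26} treated dimension three. In all
dimensions, Xu \cite[Theorems~1.1 and~1.2]{Xu26b} bounded the integral
in terms of the volume, and linearly in the volume deficit on interior
balls. X.~Hu, Huang and Liu \cite[Theorem~A]{HHL26} found the sharp
order under collapse. For $\Ric\ge0$ their estimate reads
\begin{equation}\label{eq:HHL}
 \Vol(B_p(r))\,I_p(r)\le C(n)\,r^{2n-2}.
\end{equation}
Near $v=1$ these works give $I_p(r)\le C(n)(1-v)r^{n-2}$ with an
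unspecified constant. On noncollapsed limit spaces,
\cite[Theorems~D and~E]{HHL26} also determine the possible
codimension-two densities of limiting scalar curvature measures at cone
angle $2\pi a$. They fill the interval $[4\pi(1-a),2\pi(a^{-1}-a)]$, so
the metric determines this infinitesimal quantity only up to a quadratic
error.

We prove that both estimates in \eqref{eq:main} hold under nonnegative
Ricci curvature, at every center and radius.

\begin{theorem}\label{thm:main}
For every $n\ge3$ there are $C_n,\delta_n>0$ with the following
property. If $(M^n,g)$ has $\Ric\ge0$ and $1-v\le\delta_n$, then both
inequalities in \eqref{eq:main} hold for all $p\in M$ and $r>0$.
\end{theorem}

The rotational examples of \cite[Section~4]{Hu26} have $K\ge0$. They
show that $2n\omega_n$ cannot be improved in either inequality, and that
the error in the upper bound cannot be $o((1-v)^2)$. We do not determine
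the best value of $C_n$.

One ingredient of the proof is the following almost monotonicity.

\begin{theorem}\label{thm:monotone}
Under the hypotheses of Theorem~\ref{thm:main},
\[
 r^{2-n}I_p(r)\le R^{2-n}I_p(R)+C_n(1-v)^2
 \qquad(p\in M,\ 0<r\le R\le2r).
\]
\end{theorem}

With \eqref{eq:HHL}, the smallness assumption can be removed.

\begin{corollary}\label{cor:all}
If $\Ric\ge0$ and $v>0$, then for all $p\in M$ and $r>0$,
\[
 2n\omega_n(1-v_p(r))-C_n(1-v)^2\le\frac{I_p(r)}{r^{n-2}}
 \le2n\omega_n(1-v)+C_n\frac{(1-v)^2}{v}.
\]
\end{corollary}

We work in harmonic coordinates. Half the Laplacian of their Gram matrix
is a nonnegative measure which acts as a linearized Ricci tensor. The
main task is to show that its trace agrees weakly with $S\dd V$ up to a
quadratic error. A direct estimate loses a quadratic error at each of
infinitely many scales. However, the loss vanishes on the product of a
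surface with $\R^{n-2}$, and the deviation from such a product is
controlled by the drop of the volume ratio, which is summable. We follow
the scalar curvature integral along a family of smoothed metrics until
the coordinates begin to degenerate, and apply the Gauss--Bonnet formula
on two-dimensional fibers at that scale. The Bianchi identity of a
smoothed metric then allows us to pass from smooth cutoffs to balls.

Several ingredients come from earlier work. The linear monotonicity
formula and the kernel in Lemma~\ref{lem:volume} are those of
\cite[Lemma~3.8]{Hu26}. Section~\ref{sec:coordinates} is a quantitative
form of the transformation and cone-splitting arguments of
\cite{CN15,CJN21}. A global harmonic diffeomorphism was constructed in
\cite{HH22}, and estimates close to ours appear in
\cite[Sections~2 and~3]{Xu26b}. Gauss--Bonnet on harmonic level sets goes
back to Stern \cite{Ste22}. It is used in codimension two in
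\cite{Xu26b,HHL26}, and our Proposition~\ref{prop:GB} is a version of
\cite[Proposition~4.1]{Xu26b} with an identified main term. Following the
curvature integral along a smoothing is analogous to the use of Ricci
flow in \cite{Qin26}. The main results of \cite{Xu26b,HHL26,Qin26} are
not needed for Theorems~\ref{thm:main} and~\ref{thm:monotone}.

Section~\ref{sec:coordinates} constructs the coordinates, and
Section~\ref{sec:linear} contains the linearized comparisons.
Section~\ref{sec:scale} describes the curvature at a single scale, and
Section~\ref{sec:smooth} treats the smoothed metrics. The results stated
above are proved in Section~\ref{sec:final}.

\section{Harmonic coordinates and the local volume deficit}
\label{sec:coordinates}

If $v=1$, then $M$ is Euclidean. From now on we assume $\Ric\ge0$ and
$0<\delta=1-v\le\delta_n$. The constants in $\lesssim$ and $O(\cdot)$
depend only on $n$ and on fixed radii, exponents and cutoff functions.
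Finitely many such choices are made, and $\delta_n$ is chosen after them.
We write $F_B$ for the mean of $F$ on $B$, and
$\osc_BF=|F-F_B|_B$ for its mean oscillation.

\subsection{Deficits and squared distances}

Put $D_x(r)=1-v_x(r)$ and $\alpha=\frac{99}{100}$, and define
\[
 \overline D(x,s)=\sup_{z\in B_x(s)}D_z(s),\qquad
 \eta(x,r)=\sup_{s\ge r}\Bigl(\frac rs\Bigr)^\alpha\overline D(x,s).
\]
By Bishop--Gromov, $0<\eta\le\delta$, and for $\lambda\ge1$,
\begin{equation}\label{eq:eta}
 \eta(x,r)\le\eta(x,\lambda r)\le\lambda^\alpha\eta(x,r),\qquad
 \eta(z,r)\le\eta(x,r+d(x,z)).
\end{equation}
Thus $\eta$ is continuous, and takes comparable values on nearby balls of
comparable radii. Since $M$ is smooth, $r^{-\alpha}\eta(x,r)$ lies
between two positive constants when $r\le1$ and $x$ ranges over a compact
set. These two constants depend on $M$ and will only be used
qualitatively. The \emph{drop}
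\[
 \dr(z,r)=D_z(300r)-D_z(r)+\eta(z,2r)-\eta(z,r)
\]
telescopes, so that
\begin{equation}\label{eq:drop}
 0\le\dr(z,r)\lesssim\eta(z,r),\qquad
 \int_0^r\dr(z,s)\frac{\dd s}s\lesssim\eta(z,r).
\end{equation}

For harmonic functions $f,f'$, the Bochner formula gives
\begin{equation}\label{eq:bochner}
 \begin{aligned}
 \bb(f,f')&:=\ip{\Hess f}{\Hess f'}+\Ric(\nabla f,\nabla f')\\
 &=\tfrac12\Delta\ip{\nabla f}{\nabla f'}
 =\diver\bigl(\Hess f(\nabla f')\bigr).
 \end{aligned}
\end{equation}
Put $\bb(f)=\bb(f,f)\ge|\Hess f|^2$. We use the Poincar\'e, Sobolev and
mean value inequalities \cite{SC02}, and cutoffs with bounded Laplacian
\cite{CC96}. On a unit ball $B$ they give, for harmonic $f$,
\begin{equation}\label{eq:harmonic}
 \sup_{\frac12B}|\nabla f|^2+\int_{\frac12B}\bb(f)
 \lesssim\min\{\|f\|_{L^1(B)},\|\nabla f\|_{L^1(B)}\}^2.
\end{equation}
Throughout, $q$ denotes a fixed exponent in $(1,\frac n{n-1})$.
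Stampacchia's estimate, obtained by testing with truncations, is
\begin{equation}\label{eq:stampacchia}
 \|F\|_{W^{1,q}(B)}\lesssim|\Delta F|(B)\qquad(F\in H_0^1(B)).
\end{equation}
Split a smooth function $F$ into a harmonic part and a part in $H^1_0$.
Then, for $\lambda\le\frac12$,
\begin{equation}\label{eq:osc}
 \begin{aligned}
 \|\nabla F\|_{L^q(\frac12B)}&\lesssim\osc_BF+\|\Delta F\|_{L^1(B)},\\
 \osc_{\lambda B}F&\lesssim\lambda\osc_BF+\lambda^{-n}\|\Delta F\|_{L^1(B)}.
 \end{aligned}
\end{equation}

The next estimate is also proved in \cite[Section~2.3]{Xu26b}. Write
$d_z=d(z,\cdot)$.

\begin{lemma}\label{lem:poisson}
For $z\in B_x(50)$, let $H_z$ solve $\Delta H_z=n$ with
$H_z-\frac12d_z^2\in H_0^1(B_x(100))$. Then
\[
 \|H_z-\tfrac12d_z^2\|_{W^{1,1}}
 +\int_{B_x(50)}\bigl(|\Hess H_z-g|^2+\Ric(\nabla H_z,\nabla H_z)\bigr)
 \lesssim\dr(z,1).
\]
\end{lemma}

\begin{proof}
The measure $\sigma=n-\frac12\Delta d_z^2$ is nonnegative, and
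$\sigma(B_z(s))=\omega_ns^{n+1}D_z'(s)$ for almost every $s$.
Integrating over $150\le s\le300$ gives
$\sigma(B_x(100))\lesssim\dr(z,1)$, so \eqref{eq:stampacchia} bounds the
first term. The function $|\nabla H_z|^2$ is subharmonic with bounded
integral, hence bounded on $B_x(75)$. Therefore $|\nabla H_z|^2-2H_z$ has
$L^1$ norm $O(\dr(z,1))$ there. Its Laplacian is twice the integrand in
the statement, and we test it against a cutoff.
\end{proof}

\subsection{Coordinates with a linear error}

For $u:M\to\R^n$ with Gram matrix $A_u=(\ip{\nabla u^a}{\nabla u^b})$,
put
\[
 \widehat A(x,r)=\frac1r\int_r^{2r}(A_u)_{B_x(s)}\dd s,\qquad
 u_{x,r}=\frac1r\widehat A(x,r)^{-1/2}(u-u(x)).
\]
To work \emph{in the chart $(x,r)$} means to replace $g$ by $r^{-2}g$
and $u$ by $y=u_{x,r}$. We then write $\eta$ for the original
$\eta(x,r)$, $A=I-E$ for the Gram matrix of $y$, and
$\B_R=\{|y|<R\}$.

\begin{proposition}[Harmonic coordinates]\label{prop:coordinates}
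There is a harmonic diffeomorphism $u:M\to\R^n$ such that, in every
chart $(x,r)$ and for fixed $R\ge2$ and $k<\infty$, the following hold on
$B_x(R)$:
\begin{gather}
 \sum_a\int\bb(y^a)+\|E\|_{L^k}+\|\nabla E\|_{L^q}+\|\Hess y\|_{L^1}
 \lesssim\eta,\label{eq:coord1}\\
 A\le(1+C\eta)I,\qquad\|A^{-1}\|_{L^k}\lesssim1.\label{eq:coord2}
\end{gather}
Moreover, for $z\in B_x(R)$ and $0<s\le R$,
\begin{gather}
 |\log\widehat A(z,s)|\lesssim\eta+\int_s^R\eta(z,s')\frac{\dd s'}{s'},
 \qquad|\partial_s\widehat A(z,1)|\lesssim\eta,\label{eq:chain}\\
 \bigl\|d_z^2-|y-y(z)|^2\bigr\|_{L^1}\lesssim\eta.\label{eq:coord3}
\end{gather}
\end{proposition}

The function in \eqref{eq:coord3} is uniformly Lipschitz, so it is
pointwise $O(\eta^{1/(n+1)})$. We use this to compare metric and
coordinate balls.

\begin{proof}
Given a harmonic $n$-tuple $u$ on a ball $B$ of radius $r$, normalize it
linearly so that its mean Gram matrix is $I$. Put
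$e(B)=r^{2-n}\sum_a\int_B\bb(u^a)$ and $o(B)=\osc_BA_u$. The
Poincar\'e inequality gives $o(B)\lesssim\sqrt{e(B)}$.

\smallskip\noindent
\emph{Step 1: a tuple on one ball.}
Let $B=B_x(1)$. By Colding's theorem \cite{Col97}, $B_x(10)$ is
Gromov--Hausdorff close to a Euclidean ball. Choose $z_1,\ldots,z_n$
corresponding to the standard basis. By Lemma~\ref{lem:poisson}, every
unit linear combination of the harmonic functions $H_x-H_{z_a}$ has mean
oscillation at least $c(n)$ on $B$. By the Poincar\'e inequality their
mean Gram matrix is uniformly positive. After normalization we obtain a
tuple $u'$ with $|\nabla u'|\lesssim1$ on $B$ and
$e(B)\lesssim\eta(x,1)$.

\smallskip\noindent
\emph{Step 2: decay.}
We claim that there are $\lambda,e_0>0$ such that any tuple with
$e(B)\le e_0$ satisfies
\begin{equation}\label{eq:decay}
 e(\lambda B)\le\tfrac12\lambda^\alpha e(B)+C\eta(x,1),\qquad
 o(\lambda B)\le\tfrac12\lambda^\alpha o(B)+Ce(B).
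\end{equation}
The matrix $F=(\ip{\nabla u^a}{\nabla u'^b})$ has
$\osc_BF\lesssim\sqrt{e(B)}+\sqrt\eta$ and
$\|\Delta F\|_{L^1(B)}\lesssim\sqrt\eta$. Put $T=F_{2\lambda B}$. On
$\frac12B$ we have
\[
 |\nabla(u-Tu')|\lesssim|F-T|+|A_{u'}-I|,
\]
as one sees by treating $|A_{u'}-I|\le\frac12$ and its complement
separately. By \eqref{eq:osc}, the mean of the left side on $2\lambda B$
is $O(\lambda\sqrt{e(B)}+\lambda^{-n}\sqrt\eta)$. Now
\eqref{eq:harmonic} gives
\[
 \lambda^{2-n}\sum_a\int_{\lambda B}\bb(u^a)
 \lesssim\lambda^2e(B)+\lambda^{-2n}\eta.
\]
Also $\osc_{\lambda B}A_u\lesssim\lambda o(B)+\lambda^{-n}e(B)$ by
\eqref{eq:osc}. Renormalizing on $\lambda B$ costs a factor
$1+O(\lambda^{-n}\sqrt{e_0})$. Choosing first $\lambda$ and then $e_0$
proves \eqref{eq:decay}.

\smallskip\noindent
\emph{Step 3: the global map.}
Take the tuple from Step 1 on $B_p(j)$. Iterating \eqref{eq:decay} and
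using \eqref{eq:eta}, we get
$e+o\lesssim\eta(x,r)+\sqrt\delta\,(r/j)^\alpha$ on $B_x(r)$, for
$x\in B_p(j/2)$ and $r\le j/2$. In particular, the mean Gram matrices on
nearby balls of comparable radii are comparable. Normalized on $B_p(1)$
and by $u(p)=0$, these tuples therefore subconverge as $j\to\infty$. The
limit $u$ satisfies $e+o\lesssim\eta$ on every ball. Chaining balls gives
\eqref{eq:chain}.

The mean value inequality for $(A(\xi,\xi)-|\xi|^2)_+$ gives
$A\le(1+C\eta)I$. Thus $E$ has mean oscillation $O(\eta)$ on all
subballs, and the John--Nirenberg inequality bounds $\|E\|_{L^k}$. The
gradient bound follows from \eqref{eq:osc}.

By chaining, $A_{B_z(s)}\gtrsim s^{C\delta}I$. If $A(z)\xi=0$, then
$A_{B_z(s)}(\xi,\xi)$ vanishes to second order in $s$, so $\xi=0$. Hence
$u$ is a local diffeomorphism. The same lower bound and Fubini's theorem
give $\int_{B_x(R)}e(B_z(s))\dd V(z)\lesssim s^{2-C\delta}$. Outside a
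set of volume $O(2^{-i})$ we therefore have $e(B_z(2^{-j}))\le2^{-j/2}$
for all $j\ge i$. At such points $\sum_{j\ge i}o(B_z(2^{-j}))\lesssim1$,
so $A(z)\gtrsim2^{-C\delta i}I$. This bounds $\|A^{-1}\|_{L^k}$. In the
coordinates $y$ we have $g=A^{-1}$ and $\Hess y^a=-\Gamma^a$. Hence
$|\Hess y|\lesssim|A^{-1}|^C|\nabla E|$, and H\"older's inequality
completes \eqref{eq:coord1}.

\smallskip\noindent
\emph{Step 4: distances.}
Put $Y=|y-y(z)|$ and integrate over $B_z(2R)$. Since
$\Delta Y^2=2\tr A$ and $\Delta d_z^2\le2n$,
\[
 \int(4R^2-d_z^2)\tr A\le2\int d_zY+C\eta,\qquad
 n\int(4R^2-d_z^2)\ge2\int d_z^2.
\]
Thus $\int d_z(d_z-Y)\le C\eta$. Since also $Y\le(1+C\eta)d_z$, we obtain
\eqref{eq:coord3}. Applied at the scale $d(x,z)$, it shows that $u$ is
injective. Together with \eqref{eq:chain}, it shows that $u$ is proper.
Hence $u$ is a diffeomorphism.
\end{proof}

\begin{lemma}[Cone splitting]\label{lem:splitting}
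In a chart $(x,r)$, let $\varsigma$ be a signed measure on $B_x(50)$ with
total mass zero and total variation $O(1)$. Put $\xi=-\int y\dd\varsigma$
and $\ell=\int H_z\dd\varsigma(z)$. Then $\ell$ is harmonic, and on
$B_x(50)$,
\[
 \begin{gathered}
 |\nabla(\ell-\xi\cdot y)|\lesssim\eta,\qquad
 \int\bb(\ell)\lesssim\int\dr(z,1)\dd|\varsigma|,\\
 \int\bb(\xi\cdot y)\lesssim\int\dr(z,1)\dd|\varsigma|+\eta^2.
 \end{gathered}
\]
\end{lemma}

\begin{proof}
We have $\Hess\ell=\int(\Hess H_z-g)\dd\varsigma$, so the second estimate
follows from Lemma~\ref{lem:poisson}. By that lemma and
\eqref{eq:coord3}, the harmonic function $\ell-\xi\cdot y$ is within
$O(\eta)$ of a constant in $L^1(B_x(100))$. The other two estimates now
follow from \eqref{eq:harmonic}.
\end{proof}

\section{Linearized comparisons}\label{sec:linear}

In this section we work in one chart $(x,r)$. The symbols $\partial$,
$\Delta_0$, $\diver_0$ and $*$ refer to the Euclidean structure of the
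coordinates $y$. We write $\theta=y/|y|$, and $\mu(f)=\int f\dd\mu$ for
any measure $\mu$.

\subsection{The linearized Ricci measure}

For a symmetric matrix $a$, put $\widetilde a=a-\frac12(\tr a)I$. This
operation is self-adjoint, and invertible because $n\ge3$. Define $h$ by
\[
 \widetilde h=I-\mathfrak g,\qquad\mathfrak g=\sqrt{\det g}\,g^{-1}.
\]
Then $h=E$ to first order. Since the coordinates are harmonic,
$\diver_0\widetilde h=0$. The linearized Ricci tensor of $h$ is therefore
exactly $-\frac12\Delta_0h$.

Call a smooth function $c(A)$ \emph{tame} if it and its derivatives are
bounded by powers of $|A|+|A^{-1}|$. By
Proposition~\ref{prop:coordinates} and H\"older's inequality, on $\B_R$,
\begin{equation}\label{eq:tame}
 \begin{gathered}
 \|c(A)-c(I)\|_{L^k}+\|\partial(c(A))\|_{L^q}\lesssim\eta,\\
 \|c(A)-c(I)+c'(I)h\|_{L^k}+\|c(A)\partial A+c(I)\partial h\|_{L^1}
 \lesssim\eta^2.
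 \end{gathered}
\end{equation}
Define the measures
\[
 \mu=S\dd V,\qquad\BB=\bigl(\bb(y^a,y^b)\bigr)\dd V\ge0,\qquad\nu=\tr\BB.
\]
We write $\BB_{x,r}$ when the chart needs to be shown. By
\eqref{eq:bochner},
$\BB(f)=-\frac12\int E\,\mathfrak g^{ij}\partial_i\partial_jf\dd y$.
Hence, for functions $f$ and vector fields $X$ with compact support in
$\B_R$,
\begin{gather}
 \BB(f)=-\frac12\int h\,\Delta_0f\dd y
 +O\bigl(\eta^2\|\partial^2f\|_{L^q}\bigr),\label{eq:linear}\\
 \Bigl|\int\ip{\partial X}{\mathrm d\widetilde\BB}\Bigr|
 \lesssim\eta^2\|X\|_{C^3}.\label{eq:bianchi}
\end{gather}
Taking a cutoff in \eqref{eq:linear}, with $q=\frac{2n}{2n-1}$, also gives
\begin{equation}\label{eq:small}
 \rho^{2-n}\nu(\B_\rho)\lesssim\eta\rho^{-1/2}\qquad(0<\rho\le1).
\end{equation}

\subsection{Two volume inequalities}

Put $\varpi(\rho)=\frac n{n-1}(1-\rho^{n-1})$. This is a probability
density on $[0,1]$.

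\begin{lemma}\label{lem:volume}
We have
\[
 2n\omega_nD_x(1)\le\int_0^1\varpi(\rho)\rho^{2-n}\nu(\B_\rho)\dd\rho+C\eta^2.
\]
\end{lemma}

\begin{proof}
The coordinate segment from $0$ to $\rho\theta$ has length at most
\[
 L(\rho)=\frac12\int_0^\rho\bigl(1+g_{s\theta}(\theta,\theta)\bigr)\dd s.
\]
Thus $B_x(1)$ contains $\rho\theta$ for $\rho<\rho_\theta$, where
$L(\rho_\theta)=1$. Put
\[
 M_1(\theta)=\int_0^1|g-I|(s\theta)\dd s,\quad
 M_2(\theta)=\sup_{\frac12\le s\le2}
 \bigl(|g-I|+|\sqrt{\det g}-1|\bigr)(s\theta).
\]
By \eqref{eq:tame}, $\|M_1\|_{L^k}+\|M_2\|_{L^q}\lesssim\eta$ on the
sphere. Since $L'\ge\frac12$, we have $|\rho_\theta-1|\le M_1$. If
$M_1\le\frac12$, it follows that
\[
 \int_0^{\rho_\theta}\sqrt{\det g}\,s^{n-1}\dd s
 =\int_0^1\sqrt{\det g}\,s^{n-1}\dd s+1-L(1)+O(M_1^2+M_1M_2).
\]
The other directions have measure $O(\eta^4)$, and by Cauchy--Schwarz
discarding them costs $O(\eta^2)$. Hence
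\[
 2n\omega_nD_x(1)\le n\int_{\B_1}
 \bigl(|y|^{1-n}h(\theta,\theta)-\tr h\bigr)\dd y+C\eta^2.
\]
Let $\Phi(y)=\int_{|y|}^1\varpi(\rho)\rho^{2-n}\dd\rho$, extended by
zero. Then $\Phi\in W^{2,q}$, and on $\B_1$,
\[
 \partial^2\Phi-(\Delta_0\Phi)I=n(|y|^{1-n}\theta\otimes\theta-I).
\]
Since $\diver_0\widetilde h=0$, the main term above equals
$-\frac12\int\tr h\,\Delta_0\Phi$. By \eqref{eq:linear} this is
$\nu(\Phi)+O(\eta^2)$.
\end{proof}

\begin{lemma}\label{lem:ABP}
Fix $0\le\Psi\in C_c^\infty((1,2))$ and put
$\Phi(y)=\int_{|y|^2/2}^\infty\Psi$. Then
\[
 \nu(\Phi)\le2\delta\int_{\R^n}\Psi(\tfrac12|y|^2)\dd y+C\delta^2.
\]
\end{lemma}

\begin{proof}
We use the Alexandrov--Bakelman--Pucci method of Cabr\'e \cite{Cab97} and
Brendle \cite[Section~2]{Bre23}, in the following form. Suppose that
$\Ric\ge0$, that $f$ is smooth, and that $Tf+\frac12d_z^2$ has an
interior minimum at $z'$. Then $z=\exp_{z'}(T\nabla f)$, and the Jacobian
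of $\exp(T\nabla f)$ at $z'$ lies in $[0,(1+\frac Tn\Delta f)^n]$.

Take $f=\frac12|y|^2$ on $\overline\B_{10}$. If $d(x,z)\le2T$, the
boundary values of $Tf+\frac12d_z^2$ exceed its value at $x$, so the
minimum is interior. At that point $|\nabla f|=d(x,z)/T+O(1/T)$.
Integrate $\Psi(d(x,z)^2/2T^2)$ in $z$ by the area formula, divide by
$T^n$, and let $T\to\infty$. This gives
\[
 v\int\Psi(\tfrac12|y|^2)\dd y\le
 \int_{\B_{10}}\Psi\bigl(\tfrac12A(y,y)\bigr)
 \Bigl(\frac{\tr A}n\Bigr)^n\dd V.
\]
By \eqref{eq:tame}, the right side is
$\int\Psi-\frac12\int(\Psi\tr h+\Psi'h(y,y))+O(\delta^2)$. Finally,
\[
 \int\bigl(\Psi\tr h+\Psi'h(y,y)\bigr)=-\int\ip h{\partial^2\Phi}
 =-\frac12\int\tr h\,\Delta_0\Phi=\nu(\Phi)+O(\delta^2).\qedhere
\]
\end{proof}

\subsection{Gauss--Bonnet on the fibers}

\begin{proposition}\label{prop:GB}
Let $\Pi$ be an orthogonal projection of $\R^n$ of rank $n-2$, and let
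$J$ be the Jacobian of $w=\Pi y$. For $f\in C_c^2(\B_{11})$,
\[
 |\mu(fJ)-\nu(f)|\lesssim
 \|f\|_{C^2}\bigl(\tr(\Pi\BB)(\B_{12})+\eta^2\bigr).
\]
\end{proposition}

\begin{proof}
We may assume $w=(y^1,\ldots,y^{n-2})$ and $\|f\|_{C^2}\le1$. In this
proof $a,b,c\le n-2<\gamma$. Let $G$ be the Gram matrix of $w$, so that
$J=\sqrt{\det G}$. Complete the fields $e_a=(G^{-1/2})_{ab}\nabla w^b$
locally to an orthonormal frame, and put
\begin{gather*}
 R_1=\sum_a\Ric(e_a,e_a),\quad R_2=\sum_{a\ne b}K(e_a\wedge e_b),\quad
 K_0=K(e_{n-1}\wedge e_n),\\
 \mathcal V=\sum_{a,b}\ip{\nabla_{e_b}e_b}{e_a}e_a,\qquad
 Z=\sum_{a,\gamma}|\ip{\nabla e_a}{e_\gamma}|^2.
\end{gather*}
Then $S=2K_0+2R_1-R_2$. Let $K_\Sigma$ be the Gaussian curvature of the
fibers of $w$. The Gauss equation and the definition of curvature give
\begin{equation}\label{eq:frame}
 K_0=K_\Sigma+O(Z),\qquad
 R_2=2\diver\mathcal V+O\Bigl(\sum_a|\nabla e_a|^2\Bigr).
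\end{equation}
These identities do not use harmonicity.

\smallskip\noindent
\emph{Step 1: bound the errors.}
At a given point, rotate $w$ so that $\nabla w^a=\sigma_ae_a$, with
$0<\sigma_a\le2$. Applying \eqref{eq:bochner} to the entries of $G$ gives
\[
 \Delta J=J(R_1+Z)+\sum_i\sum_{a\ne b}\frac J{\sigma_a\sigma_b}
 \bigl(w^a_{ia}w^b_{ib}-w^a_{ib}w^b_{ia}\bigr).
\]
The last sum is $O(|\Hess w|^2)$. Test this identity against a cutoff,
using $J=1+\frac12\tr(G-I)+O(|E|^2)$. We obtain
\begin{equation}\label{eq:JZ}
 \int_{\B_{11}}J(R_1+Z)\dd V\lesssim\tr(\Pi\BB)(\B_{12})+\eta^2.
\end{equation}
Differentiating $\nabla w^a=(G^{1/2})_{ab}e_b$ and antisymmetrizing gives
\[
 (\sigma_a+\sigma_c)\ip{\nabla_ie_a}{e_c}=w^a_{ic}-w^c_{ia}.
\]
Also $|\nabla J|\lesssim\max_b(J/\sigma_b)|\Hess w|$. For $a\ne c$ and any
$b$, both $J/(\sigma_a+\sigma_c)^2$ and
$J/(\sigma_b(\sigma_a+\sigma_c))$ are bounded. Hence
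$J|\nabla e_a|^2+|\mathcal V||\nabla J|\lesssim JZ+|\Hess w|^2$, and
\begin{equation}\label{eq:JS}
 JS=2JK_\Sigma-2\diver(J\mathcal V)+O\bigl(J(R_1+Z)+|\Hess w|^2\bigr).
\end{equation}

\smallskip\noindent
\emph{Step 2: linearize the main term.}
On each fiber, $K_\Sigma$ times the area form is the differential of the
connection form of the Gram--Schmidt frame of $\partial_{n-1},\partial_n$.
By the coarea formula, for every metric $g=A^{-1}$,
\[
 \bigl(2JK_\Sigma-2\diver(J\mathcal V)\bigr)\dd V
 =\partial_i\bigl(c^i(A)\partial A\bigr)\dd y
\]
with tame coefficients $c^i$. By \eqref{eq:frame}, its linearization at
the Euclidean metric is that of $2K_0-R_2=S-2R_1$. Thus \eqref{eq:tame}
and \eqref{eq:linear} show that its integral against $f$ is
$\nu(f)-2\tr(\Pi\BB(f))+O(\eta^2)$. Combine this with \eqref{eq:JZ} and
\eqref{eq:JS}.
\end{proof}

\section{The curvature at a single scale}\label{sec:scale}

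In the chart $(x,r)$, define
\[
 \mathcal E(x,r)=\sup\{|\mu(f)-\nu(f)|:
 f\in C_c^2(\B_1),\ \|f\|_{C^2}\le1\}.
\]
We shall prove $\mathcal E\lesssim\eta^2$ by induction on the scale. Fix
$p\in M$ and put $\eta_0=\eta(p,1)$. Until Theorem~\ref{thm:weak} we
assume
\begin{equation}\label{eq:H}
 \mathcal E(x,s)\le\eta(x,s)^{3/2}
 \qquad(x\in B_p(10^3),\ 0<s\le\tfrac12).
\end{equation}
We consider charts $(x,s)$ with $x\in B_p(100)$ and $s\le1$. By
\eqref{eq:chain}, passing to a nearby chart of comparable radius changes
$\nu$, apart from scaling, by a factor $1+O(\eta)$. A partition of unity
therefore gives, in each such chart,
\begin{equation}\label{eq:H2}
 |\mu(f)-\nu(f)|\lesssim\eta^{3/2}\|f\|_{C^2}
 \quad(f\in C^2_c(\B_{100})),\qquad\mu(B_x(90))\lesssim\eta.
\end{equation}

\subsection{Active balls}

Call $(x,s)$ \emph{active} if $\overline D(x,4s)\ge\frac12\eta(x,s)$.
Fix cutoffs $\zeta\in C_c^\infty(\B_{10})$ and
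$\zeta'\in C_c^\infty(\B_{11})$, equal to one on $\B_9$ and $\B_{10}$
respectively.

\begin{lemma}\label{lem:active}
If $(x,s)$ is active, then $\nu(\zeta)\gtrsim\eta$ and
$\mu(\zeta)\gtrsim\eta$ in its chart. If it is inactive, then
$\eta(x,s)\lesssim\dr(z,s)$ for all $z\in B_x(s)$.
\end{lemma}

\begin{proof}
In the active case choose $z\in B_x(4s)$ with $D_z(4s)\ge\frac14\eta$. In
the chart $(z,4s)$, Lemma~\ref{lem:volume} and \eqref{eq:small} give
$\eta\lesssim\lambda^{1/2}\eta+\lambda^{2-n}\nu(\B_1)$ for
$0<\lambda<1$. Choose $\lambda$ small and then use \eqref{eq:H2}.

In the inactive case,
\[
 \overline D(z,2s)\le\overline D(x,4s)<\tfrac12\eta(x,s)
 \le\tfrac12\eta(z,2s)\le\eta(z,s).
\]
Radii below $2s$ can thus be omitted from the definition of $\eta(z,s)$.
Hence $\eta(z,s)=2^{-\alpha}\eta(z,2s)$, which proves the claim.
\end{proof}

We attach a mass $m$ and an error $P$ to each $(x,s)$. In its chart, put
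\[
 \begin{aligned}
 &m=\eta,\quad P=\overline\dr+\eta^2,\quad
 \overline\dr=\frac1\eta\int_{B_x(12)}\dr(z,1)\dd\mu(z)
 &&\text{if it is active},\\
 &m=P=(\mu+\nu)(B_x(1))&&\text{if it is inactive}.
 \end{aligned}
\]
In both cases $P\lesssim m\lesssim(\mu+\nu)(B_x(12))\lesssim\eta$.

For a unit vector $\xi$, a point $y_0\in\B_{11}$ and
$f\in C_c^3(\B_{10})$, apply \eqref{eq:bianchi} to constant vectors
multiplied by $f\ip{y-y_0}\xi$. With Cauchy--Schwarz this gives
\begin{equation}\label{eq:variance}
 |\widetilde\BB(f)\xi|\lesssim\|f\|_{C^3}
 \Bigl(\eta^2+\sqrt{\eta\,\nu\bigl(\zeta'\ip{y-y_0}\xi^2\bigr)}\Bigr).
\end{equation}

\begin{lemma}\label{lem:plane}
In an active chart there are $y_0\in\B_{11}$ and an orthogonal projection
$\Pi$ of rank $n-2$ such that, with $N=I-\Pi$,
\begin{equation}\label{eq:plane}
 \tr(\Pi\BB)(B_x(50))+\mu\bigl(\zeta'|N(y-y_0)|^2\bigr)\lesssim P.
\end{equation}
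Moreover, either $\eta\lesssim\overline\dr$, or both of the following hold.
\begin{enumerate}
\item[(i)] $\BB(\zeta)(\xi,\xi)\gtrsim\eta|\xi|^2$ for $\xi\in\im N$.
\item[(ii)] There are harmonic functions $\ell_\xi$, linear in
$\xi\in\im\Pi$, such that
$|\nabla(\ell_\xi-\xi\cdot y)|\lesssim\eta|\xi|$ and
$\int\bb(\ell_\xi)\lesssim\overline\dr\,|\xi|^2$ on $B_x(50)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_0$ and $\Sigma$ be the mean and the covariance of $y$ for the
probability measure $\mathsf p=\zeta'\mu/\mu(\zeta')$. By
\eqref{eq:variance} and \eqref{eq:H2},
$|\widetilde\BB(\zeta)\xi|\lesssim\eta\sqrt{\Sigma(\xi,\xi)}+\eta^{5/4}$
for unit $\xi$. Hence there is $c_0>0$ such that
\begin{equation}\label{eq:half}
 \Sigma(\xi,\xi)\le c_0\quad\Longrightarrow\quad
 \tfrac25\nu(\zeta)\le\BB(\zeta)(\xi,\xi)\le\tfrac35\nu(\zeta).
\end{equation}
Since $\tr\BB=\nu$, at most two eigenvalues of $\Sigma$ are $\le c_0$.

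If $\xi$ is a unit eigenvector with eigenvalue $\lambda>c_0$, apply
Lemma~\ref{lem:splitting} to
$\varsigma=-\lambda^{-1}\ip{y-y_0}\xi\,\mathsf p$. This gives $\ell_\xi$
as in (ii), and $\BB(B_x(50))(\xi,\xi)\lesssim P$. If fewer than two
eigenvalues are $\le c_0$, taking the trace gives
$\frac25\nu(\zeta)\lesssim P$. Then $\eta\lesssim\overline\dr$, and
\eqref{eq:plane} holds for any $\Pi$.

Otherwise let $N$ project onto the eigenvectors of the two small
eigenvalues. Then (i) follows from \eqref{eq:half}, and it remains to
bound the second term in \eqref{eq:plane}. Apply
Lemma~\ref{lem:splitting} to differences of Dirac masses and average
over $\mathsf p\otimes\mathsf p$. We get $\tr(\Sigma\BB(\zeta))\lesssim P$,
so $\eta\tr(N\Sigma)\lesssim P$ by (i).
\end{proof}

\subsection{Removal of the Jacobian}

The next proposition shows that a coordinate function with small energy
does not degenerate on most of the scalar curvature measure.

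\begin{proposition}\label{prop:hardy}
In a chart $(x,r)$ with $x\in B_p(20)$ and $r\le1$, let $w=\xi\cdot y$
with $|\xi|=1$, and put $\beta=\bb(w)\dd V$. Then
\[
 \int_{B_x(20)}\bigl||\nabla w|^2-1\bigr|\dd\mu
 \lesssim\beta(B_x(50))+\eta^2.
\]
\end{proposition}

\begin{proof}
Put $\beta(z,s)=s^{2-n}\beta(B_z(s))$. In the chart $(z,s)$, the rescaled
function $w$ is affine with bounded coefficients, by \eqref{eq:coord2}.
Hence $\beta(z,s)\lesssim\eta(z,s)$.

\smallskip\noindent
\emph{Step 1: one active ball.}
We claim that, for active $(z,s)$ with $z\in B_x(30)$ and $s\le1$,
\begin{equation}\label{eq:oneball}
 \beta(z,s)\lesssim\overline\dr(z,s)+
 \Bigl(\frac{\beta(z,20s)}{\eta(z,s)}\Bigr)^{1/2}
 s^{1-n}\int_{B_z(20s)}|\Hess w|\dd V.
\end{equation}
In this step we work in the chart $(z,s)$ and put $U=B_z(20)$. The claim
is clear if $\eta\lesssim\overline\dr$ or $\beta(U)\le\overline\dr$. We
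may thus assume $\overline\dr\le\beta(U)$, and (i) and (ii) of
Lemma~\ref{lem:plane}. Write $w=\ell_{\xi'}+\phi$, where $\nabla\phi$ is
orthogonal in $L^2(U)$ to the gradients of all the functions in (ii).
Then $|\xi'|\lesssim1$ and $\int_U\bb(\phi)\lesssim\beta(U)$. We show that
\begin{equation}\label{eq:gap}
 \eta\int_U|\nabla\phi|^2\lesssim\int_U\bb(\phi).
\end{equation}

For this purpose normalize $|\nabla\phi|^2$ to have mean one on $U$. We
may suppose that $\int_U\bb(\phi)\le\eta$. Let
$F=(\ip{\nabla\phi}{\nabla y^a})$ and $e=F_U$. Orthogonality gives
$|\Pi e|\lesssim\eta$. By the Poincar\'e inequality, $F-e$ and
$|\nabla\phi|-1$ have $L^1(U)$ norm $O(\sqrt\eta)$. Since
\[
 |\nabla(\phi-e\cdot y)|\lesssim|F-e|+|E|(1+|\nabla\phi|),
\]
the vector $e'=Ne$ satisfies $|e'|=1+O(\sqrt\eta)$ and
$\|\nabla(\phi-e'\cdot y)\|_{L^1(U)}\lesssim\sqrt\eta$. By the mean value
inequality the last bound holds pointwise on $\B_{10}$. Now
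\eqref{eq:bochner}, (i) and $\|\Hess y\|_{L^1}\lesssim\eta$ give
\[
 \int\zeta\,\bb(\phi,e'\cdot y)=\BB(\zeta)(e',e')
 -\int\Hess(e'\cdot y)\bigl(\nabla(\phi-e'\cdot y),\nabla\zeta\bigr)
 \gtrsim\eta.
\]
Cauchy--Schwarz for $\bb$ proves \eqref{eq:gap}.

Returning to the original $\phi$, we conclude that
$|\nabla\phi|^2\lesssim\beta(U)/\eta$ on $\B_{10}$. Now
\eqref{eq:oneball} follows from (ii), Cauchy--Schwarz and
\[
 \int\zeta\,\bb(w)=\int\zeta\,\bb(w,\ell_{\xi'})
 -\int\Hess w(\nabla\phi,\nabla\zeta).
\]

\smallskip\noindent
\emph{Step 2: sum over the scales.}
Return to the chart $(x,r)$, and put
\[
 \mathcal I=\int_{B_x(30)}\int_0^1\eta(z,s)\beta(z,60s)
 \frac{\dd s}{s^3}\dd V(z).
\]
This is finite because $M$ is smooth. At the cost of a constant factor
and an additive $O(\eta^2)$, we may replace $\beta(z,60s)$ by
$\beta(z,s)$. By Lemma~\ref{lem:active}, Fubini and \eqref{eq:drop}, the
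inactive pairs then contribute $O(\eta\beta(B_x(31)))=O(\eta^2)$. In the
same way, the term $\overline\dr$ in \eqref{eq:oneball} contributes
$O(\eta\mu(B_x(42)))=O(\eta^2)$.

Put $\kappa(z,s)^2=\eta(z,s)\beta(z,20s)$ for active pairs in the domain
of integration, and $\kappa=0$ otherwise. The remaining contribution is
$\int|\Hess w|\,\mathcal W\dd V$, where
\[
 \mathcal W=\iint s^{-n-2}\kappa(z,s)\mathbf1_{B_z(20s)}\dd V(z)\dd s.
\]
We estimate $\|\mathcal W\|_{L^2}$ as in Wolff's inequality \cite{HW83}.
On active pairs $\eta(z',s')\lesssim s'^{\,2-n}\mu(B_{z'}(12s'))$. For
$s'\le s$, Cauchy--Schwarz and Fubini therefore give
\[
 \begin{aligned}
 \int_{B_z(40s)}\kappa(z',s')\dd V(z')
 &\lesssim s'^2\sqrt{\mu(B_z(60s))\,\beta(B_z(60s))}\\
 &\lesssim s'^2s^{n-2}\sqrt{\eta(z,s)\beta(z,60s)}.
 \end{aligned}
\]
Expand $\int\mathcal W^2$, taking $s'\le s$ by symmetry. The two balls
meet only if $d(z,z')\le40s$, and then in a set of volume $O(s'^n)$.
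Hence $\int\mathcal W^2\lesssim\mathcal I$. We obtain
$\mathcal I\lesssim\eta^2+\sqrt{\beta(B_x(50))\,\mathcal I}$, and so
$\mathcal I\lesssim\eta^2+\beta(B_x(50))$.

\smallskip\noindent
\emph{Step 3: the pointwise bound.}
Iterate the second inequality of \eqref{eq:osc} for $F=|\nabla w|^2$ and
sum the oscillations. For $z\in B_x(20)$ this gives
\[
 \bigl||\nabla w|^2(z)-1\bigr|\lesssim\eta+\int_0^1\beta(z,s)\frac{\dd s}s.
\]
Here $\beta(z,s)$ is at most a constant times the mean of
$\beta(\cdot,60s)$ over $B_z(s)$. By Fubini and \eqref{eq:H2}, the
integral of the right side against $\mu$ is $O(\eta^2+\mathcal I)$.
\end{proof}

\begin{proposition}[Structure at one scale]\label{prop:structure}
For every chart $(x,s)$ with $x\in B_p(20)$ and $s\le1$, there is an
orthogonal projection $\Pi=I-N$ of rank $n-2$ with the following
property. Let $\|f\|_{C^3}\lesssim1$, with $f$ supported in $\B_{1/2}$,
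or in $\B_{10}$ if the chart is active. Then
\begin{gather}
 |\mu(f)-\nu(f)|\lesssim P,\label{eq:localmu}\\
 \BB(f)=\tfrac12\nu(f)N+e,\qquad|e|^2\lesssim mP,\qquad
 |\tr(\Pi e)|\lesssim P.\label{eq:structure}
\end{gather}
\end{proposition}

\begin{proof}
In an inactive chart any $\Pi$ will do. In an active chart, take $\Pi$
from Lemma~\ref{lem:plane}. Proposition~\ref{prop:hardy} and polarization
give $\int_{\B_{11}}|J-1|\dd\mu\lesssim P$. Proposition~\ref{prop:GB} now
proves \eqref{eq:localmu}, even for $f$ supported in $\B_{11}$. Hence
$\nu(\zeta'|N(y-y_0)|^2)\lesssim P$. By \eqref{eq:variance},
$eN=\widetilde\BB(f)N=O(\sqrt{\eta P})$. By \eqref{eq:plane},
$\Pi e\Pi=\Pi\BB(f)\Pi=O(P)$.
\end{proof}

Suppose that $a$ and $a'$ have the form \eqref{eq:structure}, with data
$(m,P,N)$ and $(m',P',N')$. We have $\widetilde N=-\Pi$ and
$\ip N{\Pi'}=\frac12|N-N'|^2$. Expanding the product therefore gives
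\begin{equation}\label{eq:algebra}
 |\ip a{\widetilde{a'}}|\lesssim mm'|N-N'|^2+mP'+m'P.
\end{equation}
This is the cancellation that makes the quadratic terms summable.

\subsection{Summation over scales}

For a fixed $T\ge1$, let $\mathcal G$ be the set of
$(x,s)\in B_p(10)\times(0,1]$ with
$\int_s^1\eta(x,r)\frac{\mathrm dr}r\le T$. Let $\mathcal G_s$ be its slice
at the scale $s$.

\begin{lemma}\label{lem:sum}
We have
\begin{gather}
 \int_{\mathcal G_s}m(x,s)\dd V\lesssim s^2\eta_0,\qquad
 \int_{B_p(10)}\eta(x,s)^2\dd V\lesssim s^{2\alpha}\eta_0^2,\label{eq:sum1}\\
 \iint_{\mathcal G}(\eta P+\eta^3)\dd V\frac{\dd s}{s^3}\lesssim\eta_0^2.
 \label{eq:sum2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu,\nu$ be the measures of the chart $(p,1)$. On $\mathcal G$,
\eqref{eq:chain} and Lemma~\ref{lem:active} give
\[
 m\lesssim s^{2-n}(\mu+\nu)(B_x(12s)),\quad
 \eta P\lesssim s^{2-n}\int_{B_x(12s)}\dr(z,s)\dd(\mu+\nu)+\eta^3.
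\]
By Fubini and \eqref{eq:drop}, only the powers of $\eta$ remain to be
estimated.

Choose $s'\ge s$ with $\eta(x,s)\le2(s/s')^\alpha\overline D(x,s')$. By
\eqref{eq:eta}, $(x,s')$ is active. Put
$\mu(x,r)=r^{2-n}\mu(B_x(12r))$, so that $\mu(x,r)\lesssim\eta(x,r)$.
Using Lemma~\ref{lem:active} when $s'\le\frac12$, we obtain for $k=2,3$
\[
 \eta(x,s)^k\lesssim s^{k\alpha}\eta_0^k
 +\int_s^1\Bigl(\frac sr\Bigr)^{k\alpha}\mu(x,r)^k\frac{\dd r}r.
\]
For $k=2$, use $\int\mu(x,r)^2\dd V\lesssim r^2\eta_0^2$. For $k=3$,
integrate first in $s$, using $3\alpha>2$. Apart from $O(\eta_0^3)$, this
leaves
\[
 \iint_{\mathcal G}\mu(x,r)^3\dd V\frac{\dd r}{r^3}
 \lesssim\eta_0\int_{B_p(22)}\int_{\{r:\,d(z,\mathcal G_r)<12r\}}
 \eta(z,r)\frac{\dd r}r\dd\mu(z).
\]
The inner integral is $O(T)$ by \eqref{eq:eta} and the definition of
$\mathcal G$.
\end{proof}

\section{Scalar curvature of smoothed metrics}\label{sec:smooth}

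We keep the assumption \eqref{eq:H}, replace $u$ by $u_{p,1}$, and
identify $M$ with $\R^n$. Put
\[
 t=\eta_0^{10},\qquad\eps=\eta_0^{3/4}.
\]
Fix a radial probability density $\varphi\in C_c^\infty(\B_{1/10})$, and
put $\varphi^\sharp(y)=\int_{|y|}^\infty\rho\,\varphi(\rho)\dd\rho$. With
the notation $F_s=s^{-n}F(\cdot/s)$, we have
$s\partial_s\varphi_s=s^2\Delta_0\varphi^\sharp_s$. Let $\bar g$ be the
metric on $\B_8$ corresponding to
\begin{equation}\label{eq:LP}
 \bar h=\varphi_t*h
 =\varphi*h-\int_t^1s^2\Delta_0\varphi^\sharp_s*h\,\frac{\dd s}s.
\end{equation}
Thus $\bar{\mathfrak g}=\varphi_t*\mathfrak g$, and the coordinates are
harmonic for $\bar g$. We write $\bar\mu=S_{\bar g}\dd V_{\bar g}$, and
$\mathsf T=\frac12Sg-\Ric$ for any metric.

For $t\le s\le1$ and $x\in B_p(10)$, \eqref{eq:chain} gives
$\widehat A(x,s)=I+O(\eps)$, and $(x,s)\in\mathcal G$. After scaling, the
passage to the chart $(x,s)$ is thus an affine map with linear part
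$I+O(\eps)$. The density $\mathfrak g$ transforms linearly under such
maps. This has three consequences. First, $|\bar h|\lesssim\eps$. Second,
for fixed $F\in C_c^\infty(\B_{1/10})$ and $x\in B_{x_0}(s/10)$,
\eqref{eq:linear} gives
\begin{equation}\label{eq:piece}
 -s^2(\Delta_0F_s*h)(x)=2(F*\BB_{x_0,s})(u_{x_0,s}(x))+O(\eps\eta(x,s)),
\end{equation}
because $\Delta_0F$ annihilates constants. Third, on $\B_{1/4}$ in the
chart $(x,t)$,
\begin{equation}\label{eq:barlocal}
 \bar g=I+\varphi'*h+O_{C^2}(\eta^2),\qquad
 \Ric_{\bar g}=\varphi'*\BB+O(\eta^2),
\end{equation}
where the probability density $\varphi'$ is the image of $\varphi$ under
a linear map $I+O(\eps)$.

\subsection{The quadratic terms}

\begin{lemma}\label{lem:null}
For all $i,j$,
\[
 \int_{\B_6}\Bigl(\bigl|\ip{\partial_i\bar h}{\partial_j\widetilde{\bar h}}\bigr|
 +|\bar h||\partial\bar h|^2\Bigr)\dd y\lesssim\eta_0^2.
\]
\end{lemma}

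\begin{proof}
By \eqref{eq:LP} and \eqref{eq:piece},
\[
 \partial_i\bar h=\partial_i\varphi*h+\int_t^1a_i(x,s)\frac{\dd s}{s^2},
\]
where $a_i(x,s)$ has the form \eqref{eq:structure} up to
$O(\eps\eta(x,s))$. By \eqref{eq:sum1},
\begin{equation}\label{eq:L2}
 \Bigl\|\int_t^1\eta(\cdot,s)\frac{\dd s}{s^2}\Bigr\|_{L^2}^2
 \lesssim t^{2\alpha-2}\eta_0^2=\eta_0^{9/5}.
\end{equation}
Since $\eps\eta_0^{9/5}\le\eta_0^2$, this bounds the cubic term. Products
involving $\partial\varphi*h=O(\eta_0)$ contribute $O(\eta_0^2)$, because
$\|\partial\bar h\|_{L^1}\lesssim\eta_0$.

Let $t\le s'\le s\le1$ and $x\in B=B_{x_0}(s/10)$. Unprimed data refer to
$(x_0,s)$, and primed data to $(x,s')$. By \eqref{eq:algebra},
\[
 |\ip{a_i(x,s)}{\widetilde a_j(x,s')}|
 \lesssim mm'|N-N'|^2+mP'+m'P+\eps\eta\eta'.
\]
If either pair is inactive, the first term is bounded by the next two. If
both are active, apply \eqref{eq:structure} at $(x,s')$ with $f=\zeta$
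and take the trace against $\Pi$. This gives
\[
 m'|N-N'|^2\lesssim\tr\bigl(\Pi\BB_{x,s'}(\zeta)\bigr)+P'.
\]
Replacing $\BB_{x,s'}$ by $(s/s')^{n-2}\BB_{x_0,s}$ costs $O(\eps\eta')$.
By Fubini and \eqref{eq:plane}, the resulting trace has integral
$O(s'^2s^{n-2}P)$ over $x\in B$. In all cases we also have
$\int_Bm'\lesssim s'^2s^{n-2}\eta$ and $m\lesssim(s/s')^\alpha\eta'$.
Averaging over $x_0$, we obtain
\[
 \frac1{ss'}\int_{\B_6}|\ip{a_i(x,s)}{\widetilde a_j(x,s')}|
 \lesssim\frac{s'}s\int\frac{\eta P}{s^2}
 +\Bigl(\frac{s'}s\Bigr)^{1-\alpha}\!\!\int\frac{\eta'P'}{s'^2}
 +\eps\int\frac{\eta\eta'}{ss'},
\]
where the integrals on the right are over $B_p(10)$. Integrate against
$\frac{\mathrm ds}s\frac{\mathrm ds'}{s'}$, and use \eqref{eq:sum2} and
\eqref{eq:L2}.
\end{proof}

The second estimate below is an application of Einstein's canonical
energy--momentum pseudotensor.

\begin{proposition}\label{prop:noether}
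For functions $f$ and smooth vector fields $X$ with compact support in
$\B_5$,
\begin{gather}
 |\bar\mu(f)-\nu(f)|\lesssim\eta_0^2\|f\|_{C^2},\label{eq:barnu}\\
 \Bigl|\int(\mathsf T_{\bar g})^j_k\,\partial_jX^k\dd V_{\bar g}\Bigr|
 \lesssim\eta_0^2\|\partial X\|_{L^\infty}.\label{eq:noether}
\end{gather}
\end{proposition}

\begin{proof}
Parametrize all metrics near $I$ by the tensor $h$. Since $S$ is affine in
the second derivatives of the metric,
\[
 S\sqrt{\det g}=\partial_i\bigl(c^i(h)\partial h\bigr)+\mathcal L(h,\partial h),
\]
where $\mathcal L$ is a quadratic form in $\partial h$. The first variation
of $\int S\dd V$ is $\int\ip{\mathsf T}{\dot g}\dd V$, and the linearized
Ricci tensor is
$-\frac12\Delta_0h+\operatorname{sym}\partial\diver_0\widetilde h$. These
facts determine the quadratic part of $\int\mathcal L$ for compactly
supported $h$. Two constant quadratic forms in $\partial h$ with the same
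integrals differ by a combination of $2\times2$ minors of $\partial h$.
Such minors can be absorbed in the divergence term. We may therefore take
\[
 \mathcal L=-\tfrac14\sum_i\ip{\partial_ih}{\partial_i\widetilde h}
 +\tfrac12|\diver_0\widetilde h|^2+c(h)(\partial h,\partial h),
 \qquad c(0)=0.
\]
Since $\diver_0\widetilde{\bar h}=0$, Lemma~\ref{lem:null} shows that, at
$h=\bar h$, both $\mathcal L$ and
\[
 \mathsf t^j_k=\Bigl\langle\partial_kh,
 \frac{\partial\mathcal L}{\partial(\partial_jh)}\Bigr\rangle
 -\delta^j_k\mathcal L
\]
have $L^1(\B_6)$ norm $O(\eta_0^2)$.

By \eqref{eq:tame}, $\int|\bar h||\partial\bar h|\lesssim\eta_0^2$ and
$\|\bar h-h\|_{L^q}\lesssim t$. Hence
$\bar\mu(f)=-\frac12\int\tr h\,\Delta_0f+O(\eta_0^2\|f\|_{C^2})$, and
\eqref{eq:linear} gives \eqref{eq:barnu}.

Next, compute the variation in the direction $X^k\partial_k\bar h$ both
from $\int S\dd V$ and from $\int\mathcal L$. This gives
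\[
 \int\mathsf T_{\bar g}^{ij}X^k\partial_k\bar g_{ij}\dd V_{\bar g}
 =\int\mathsf t^j_k\,\partial_jX^k\dd y.
\]
By the contracted Bianchi identity, $\mathsf T_{\bar g}$ is orthogonal to
the Lie derivative of $\bar g$ along $X$. The left side is therefore $-2$
times the integral in \eqref{eq:noether}.
\end{proof}

\subsection{Return to the original metric}

\begin{proposition}\label{prop:return}
If $f\in C_c^2(\B_5)$ and $|\partial^jf|\lesssim\eta_0^{-j}$ for
$j=0,1,2$, then
\[
 |\mu(f)-\bar\mu(f)|\lesssim\eta_0^2.
\]
\end{proposition}

\begin{proof}
A dot denotes $s\partial_s$.

\smallskip\noindent
\emph{Step 1: a smoothing adapted to the charts.}
For $0<s\le t$, put
\[
 \mathsf k_s(y,x)=\frac{\varphi(u_{x,s}(y))}{\int\varphi(u_{z,s}(y))\dd V(z)},
 \qquad\mathcal K_sF(y)=\int\mathsf k_s(y,x)F(x)\dd V(x),
\]
and let $g_s=(\mathcal K_sA)^{-1}$. This metric does not depend on the
affine chart in which it is computed. In any chart of radius $s$,
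\eqref{eq:chain} gives
\[
 \mathsf k(y,z)=\varphi(y-z)+O(\eta),\qquad
 \dot{\mathsf k}(y,z)=\Delta_0\varphi^\sharp(y-z)+O(\eta),
\]
together with any fixed number of $y$-derivatives. Since
$\mathcal K_s1=1$, \eqref{eq:tame} and \eqref{eq:linear} give
$g_s=I+\varphi*h+O_{C^2}(\eta^2)$ on $\B_1$, and
\begin{equation}\label{eq:gs}
 \Ric_{g_s}=\varphi*\BB+O(\eta^2),\qquad
 \dot g_s=-2\varphi^\sharp*\BB+O(\eta^2).
\end{equation}
On a compact set, $\widehat A(x,s)$ is smooth for small $s\ge0$. The
substitution $x=y+s\xi$ then shows that $g_s\to g$ in $C^2_{\rm loc}$ as
$s\to0$.

\smallskip\noindent
\emph{Step 2: a stopping function.}
Choose a smooth function $\chi$ with $\chi(0)=1$ and $\chi=0$ on
$[1,\infty)$, and put
\[
 \tau_s=\int_s^t\mathcal K_r\bigl(\eta(\cdot,r)\bigr)\frac{\dd r}r,
 \qquad\psi_s=f\,\chi(\tau_s).
\]
For $T$ large, the $s$-neighborhood of the support of $\psi_s$ lies in
$\mathcal G_s$. By \eqref{eq:coord2}, the transition from the chart
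$(x,s)$ to the chart $(x,r)$ has norm $O(s/r)$. Also
$\eta(x,r)\le(r/s)^\alpha\eta(x,s)$, with $\alpha<1$. Hence, on $\B_1$ in
the chart $(x,s)$,
\[
 |\dot\psi_s|+|\partial\psi_s|+|\partial^2\psi_s|
 \lesssim\kappa:=\eta(x,s)+s/\eta_0.
\]
Define
\[
 \mathcal F(s)=\int\psi_sS_{g_s}\dd V_{g_s}-\mu(\mathcal K_s\psi_s).
\]
The functions $\psi_s$ converge uniformly as $s\to0$, so
$\mathcal F(0+)=0$.

\smallskip\noindent
\emph{Step 3: differentiate.}
With all operations in the integral taken with respect to $g_s$,
\[
 \dot{\mathcal F}=\int\Bigl(\psi\ip{\mathsf T}{\dot g_s}+\dot\psi S
 +\ip{\dot g_s}{\nabla d\psi-(\diver d\psi)g_s}\Bigr)\dd V
 -\mu\bigl(\mathcal K\dot\psi+\dot{\mathcal K}\psi\bigr).
\]
Put $\zeta_x=s^n\mathsf k_s(\cdot,x)$, so that
$s^{-n}\int\zeta_x\dd V(x)=1$. Use this partition of unity to split
$\psi$, $\dot\psi$ and $d\psi$ in the three terms of the integral. We
compute each piece in the chart $(x,s)$, where it is supported in
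$\B_{1/10}$.

By \eqref{eq:gs}, and \eqref{eq:algebra} with $N=N'$, the first piece is
$O(\eta P+\eta^3)$. The second is
$\nu(\varphi*(\zeta_x\dot\psi))+O(\kappa\eta^2)$. With
$Y=\varphi^\sharp*(\zeta_x\partial\psi)$, the third is
\[
 -2\int\ip{\partial Y}{\mathrm d\BB}+2\nu(\diver_0Y)+O(\kappa\eta^2)
 =\nu(\diver_0Y)+O(\kappa\eta^2),
\]
by \eqref{eq:bianchi}. Put $f_x=\varphi*(\zeta_x\dot\psi)+\diver_0Y$. This
function is supported in $\B_{1/2}$, and $\|f_x\|_{C^3}\lesssim\kappa$.

Computing $f_x$ in a neighboring chart changes it by $O(\kappa\eta)$.
Near a given point we may thus compute all the $f_x$ in one chart. Using
$\dot{\mathcal K}1=0$, we find
\[
 s^{-n}\int f_x\dd V(x)
 =\varphi*\dot\psi+\Delta_0\varphi^\sharp*\psi+O(\kappa\eta)
 =\mathcal K\dot\psi+\dot{\mathcal K}\psi+O(\kappa\eta).
\]
In each chart the last error has $\mu$-integral $O(\kappa\eta^2)$, and
$|\nu(f_x)-\mu(f_x)|\lesssim\kappa P$ by \eqref{eq:localmu}. Undoing the
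scaling gives
\[
 |\dot{\mathcal F}(s)|\lesssim s^{-2}\int_{\mathcal G_s}\kappa(P+\eta^2)\dd V.
\]
By Lemma~\ref{lem:sum},
$|\mathcal F(t)|\lesssim\eta_0^2+t^{2\alpha-1}\lesssim\eta_0^2$. Since
$\psi_t=f$ and $|\mathcal K_tf-f|\lesssim t/\eta_0$, we obtain
$\mu(f)=\int fS_{g_t}\dd V_{g_t}+O(\eta_0^2)$.

\smallskip\noindent
\emph{Step 4: pass from $g_t$ to $\bar g$.}
Consider the linear path between these metrics. In the chart $(x,t)$,
Step 1 and \eqref{eq:barlocal} show that its velocity is $O(\eta)$ and its
Einstein tensor is $O(m+\eta^2)$. The Hessian of $f$ is
$O(t^2\eta_0^{-2}+\eta t\eta_0^{-1})$. The first variation formula bounds
the change in $\int fS\dd V$ by
\[
 Ct^{-2}\int_{B_p(10)}\eta\bigl(m+\eta^2+t^2\eta_0^{-2}
 +\eta t\eta_0^{-1}\bigr)\dd V.
\]
This is $O(\eta_0^2)$ by \eqref{eq:sum1}.
\end{proof}

We can now remove the assumption \eqref{eq:H}.

\begin{theorem}\label{thm:weak}
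For all $x\in M$ and $r>0$, we have $\mathcal E(x,r)\lesssim\eta(x,r)^2$.
\end{theorem}

\begin{proof}
By \eqref{eq:barnu} and Proposition~\ref{prop:return}, the assumption
\eqref{eq:H} implies $\mathcal E(p,1)\le C\eta_0^2\le\eta_0^{3/2}$.
Suppose that $\mathcal E>\eta^{3/2}$ at some pair. After rescaling,
\eqref{eq:H} must fail there. Repeating this argument gives pairs
$(p_j,r_j)$ at which $\mathcal E>\eta^{3/2}$, with $r_{j+1}\le r_j/2$ and
$d(p_j,p_{j+1})\le10^3r_j$. The points $p_j$ remain in a compact set. On
that set $\mathcal E\le C'r^2$ and $\eta\ge c'r^\alpha$ for small $r$, with
constants depending on $M$. This is impossible, since $\frac32\alpha<2$.
Hence \eqref{eq:H} holds at every center and scale, and the theorem
follows.
\end{proof}

By approximation and a partition of unity, the same estimate holds for
$C^{1,1}$ test functions supported in any fixed ball $\B_R$.

\section{Sharp first-order bounds near maximal volume growth}
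\label{sec:final}

We keep the notation of Section~\ref{sec:smooth}, whose results are now
unconditional.

\subsection{Distances and almost monotonicity}

\begin{lemma}\label{lem:distance}
On $\B_4$ we have $|d(p,y)-|y||\lesssim\eta_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:coord2}, $|y|\le d(p,y)+C\eta_0$. For the other inequality,
let $y=\rho\theta$. Average the lengths of the translates of the segment
$[0,y]$ with respect to $\varphi_t$. Their endpoints are within distance
$O(t)$ of $p$ and $y$. Also $\varphi_t*(g-I-h)=O(\eps^2)$, by
Proposition~\ref{prop:coordinates} at the scale $t$. Hence
\[
 d(p,y)\le\rho+\frac12\int_0^\rho\bar h_{\lambda\theta}(\theta,\theta)\dd\lambda
 +C\eta_0.
\]
For $x=\lambda\theta$ and $t\le s\le1$, apply Lemma~\ref{lem:splitting} in
the chart $(x,s)$ to the difference of the Dirac masses at $x$ and
$x+s\theta$. With \eqref{eq:piece}, this gives
\[
 s^2\bigl|(\Delta_0\varphi^\sharp_s*h)_x(\theta,\theta)\bigr|
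 \lesssim\dr(x,s)+\dr(x+s\theta,s)+\eps\eta_0.
\]
Insert this in \eqref{eq:LP} and integrate first in $\lambda$. The
integral of $\bar h(\theta,\theta)$ is then at most a constant times
\[
 \eta_0+\int_0^5\int_t^1\dr(\lambda\theta,s)\frac{\dd s}s\dd\lambda
 +\eps\eta_0\log\frac1t.
\]
By \eqref{eq:drop} this is $O(\eta_0)$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $\psi\ge0$ be smooth and supported in $\{\frac12\le|y|\le4\}$, with
$|\partial^j\psi|\lesssim\eta_0^{-j}$ for $j=0,1,2$. Then
\[
 \int\psi\,(\Ric_{\bar g})^a_b\,\theta_a\theta_b\dd V_{\bar g}\ge-C\eta_0^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: both indices raised.}
Put $\Psi=\psi\,\theta\otimes\theta$ and
$Q^{ab}=\ip{\Hess y^a}{\Hess y^b}\sqrt{\det g}$, and define $\bar Q$ and
$\bar A$ from $\bar g$ in the same way. Let $\bar R$ be the matrix
$(\Ric_{\bar g}^{ab})$. The coordinates are harmonic for $\bar g$, so the
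Bochner formula gives
\[
 \int\ip\Psi{\bar R}\dd V_{\bar g}
 =\frac12\int\bar{\mathfrak g}^{ij}\ip{\partial_i\partial_j\Psi}{\bar A}\dd y
 -\int\ip\Psi{\bar Q}\dd y.
\]
The corresponding expression for $g$ is nonnegative. Since
$\|\bar h-h\|_{L^q}\lesssim t$, the first terms of the two expressions
differ by $O(t\eta_0^{-2})$.

For the second terms, work in the chart $(x,t)$. For a constant unit
vector $\xi$ we can write $Q(\xi,\xi)=|c(A)\partial A|^2$, with $c$ tame.
By \eqref{eq:tame},
\[
 \varphi'*\bigl(c(A)\partial A\bigr)=c(\bar A)\partial\bar A+O(\eta^2),
\]
and both sides are $O(\eta)$. Jensen's inequality therefore gives, in the
chart $(p,1)$,
\[
 \bar Q(x)\le(\varphi_t*Q)(x)+Ct^{-2}\eta(x,t)^3I.
\]
By \eqref{eq:sum1}, the last term has integral $O(\eta_0^2)$. Also
$|\varphi_t*\Psi-\Psi|\lesssim t/\eta_0$ and $\|Q\|_{L^1}\lesssim\eta_0$.
We conclude that
$\int\psi\bar R(\theta,\theta)\dd V_{\bar g}\ge-C\eta_0^2$.

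\smallskip\noindent
\emph{Step 2: lower one index.}
By \eqref{eq:barlocal} and \eqref{eq:sum1}, $\bar R=R_1+R_2$, where
$R_1\ge0$, $\|R_1\|_{L^1}\lesssim\eta_0$ and
$\|R_2\|_{L^1}\lesssim\eta_0^{9/5}$. We have
$\bar g\theta=\theta+O(\eps)$. With $\lambda=\eta_0^{1/2}$,
Cauchy--Schwarz for $R_1$ gives
\[
 \bar R(\theta,\bar g\theta)\ge(1-\lambda)\bar R(\theta,\theta)
 -C\lambda|R_2|-C\lambda^{-1}\eps^2|R_1|.
\]
Both errors have integral $O(\eta_0^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Put $\Theta(\rho)=\rho^{2-n}\mu(\B_\rho)$. We first show that
\begin{equation}\label{eq:Theta}
 \Theta(\rho_1)\le\Theta(\rho_2)+C\eta_0^2
 \qquad(\tfrac12\le\rho_1\le\rho_2\le4).
\end{equation}
Since $\mu\ge0$ and $\mu(\B_4)\lesssim\eta_0$, this is clear when
$\rho_2-\rho_1\le2\eta_0$. Otherwise, consider for $a<b$ the function
$F(\rho)=(\max\{\rho,a\}^{2-n}-b^{2-n})_+$. It is nonincreasing, and
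\[
 f:=(n-2)F+\rho F'
 =(n-2)\bigl(a^{2-n}\mathbf1_{\{\rho<a\}}-b^{2-n}\mathbf1_{\{\rho<b\}}\bigr).
\]
Average $F$ and $f$ over $a\in[\rho_1,\rho_1+\eta_0]$ and
$b\in[\rho_2-\eta_0,\rho_2]$ with smooth weights, and keep the same
notation. For $X=F(|y|)y$ and $\psi=-\rho F'\ge0$,
\[
 (\mathsf T_{\bar g})^j_k\,\partial_jX^k
 =\tfrac12fS_{\bar g}+\psi\,(\Ric_{\bar g})^j_k\,\theta_j\theta_k.
\]
Since $|\partial X|\lesssim1$, \eqref{eq:noether} and
Lemma~\ref{lem:positive} give $\bar\mu(f)\le C\eta_0^2$. By
Proposition~\ref{prop:return}, $\mu(f)\le C\eta_0^2$. Thus the average of
$\Theta(a)-\Theta(b)$ is at most $C\eta_0^2$. Together with the case of
nearby radii, this proves \eqref{eq:Theta}.

By Lemma~\ref{lem:distance},
$\B_{\rho-C\eta_0}\subset B_p(\rho)\subset\B_{\rho+C\eta_0}$ for
$1\le\rho\le2$. Hence \eqref{eq:Theta} gives
$I_p(1)\le R^{2-n}I_p(R)+C\eta_0^2$ for $1\le R\le2$, the case
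$R-1\lesssim\eta_0$ again being immediate. The theorem follows by
scaling, since $\eta_0\le\delta$.
\end{proof}

\subsection{Completion of the estimates}

By scaling, it is enough to take $r=1$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $\Psi\not\equiv0$ and $\Phi$ as in Lemma~\ref{lem:ABP}. By
\eqref{eq:Theta} and Lemma~\ref{lem:distance},
\[
 \mu(\Phi)=\int\Theta(\rho)\Psi(\tfrac12\rho^2)\rho^{n-1}\dd\rho
 \ge\bigl(I_p(1)-C\delta^2\bigr)\int\Psi(\tfrac12\rho^2)\rho^{n-1}\dd\rho.
\]
By Theorem~\ref{thm:weak} and Lemma~\ref{lem:ABP},
\[
 \mu(\Phi)\le\nu(\Phi)+C\delta^2
 \le2n\omega_n\delta\int\Psi(\tfrac12\rho^2)\rho^{n-1}\dd\rho+C\delta^2.
\]
Hence $I_p(1)\le2n\omega_n\delta+C\delta^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Use a smooth dyadic partition of unity to write
$\varpi=\sum_{j\ge0}\varpi_j$, where $\varpi_j\ge0$ is supported in
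$[2^{-j-1},2^{1-j}]$. Put
$\Phi_j(y)=\int_{|y|}^1\varpi_j(\rho)\rho^{2-n}\dd\rho$ on $\B_1$, extended
by zero. Lemma~\ref{lem:volume} and \eqref{eq:small} give
\[
 2n\omega_nD_p(1)\le\sum_{2^{-j}\ge\delta^2}\nu(\Phi_j)+C\delta^2.
\]
For these $j$, \eqref{eq:chain} gives
$\widehat A(p,2^{-j})=I+O((1+j)\delta)$. In the chart $(p,2^{-j})$ the
function $\Phi_j$ has $C^{1,1}$ norm $O(2^{j(n-3)})$. Applying
Theorem~\ref{thm:weak} there and scaling back, we get
\[
 \nu(\Phi_j)\le\int\varpi_j(\rho)\Theta(\rho)\dd\rho+C2^{-j}(1+j)\delta^2.
\]

Let $\rho$ lie in the support of $\varpi_j$. Lemma~\ref{lem:distance} in
the same chart gives $\B_\rho\subset B_p(\rho')$, with
$\rho'=(1+C(1+j)\delta)\rho$. If $\rho'\le1$, then $j+1$ applications of
Theorem~\ref{thm:monotone} give
\[
 \Theta(\rho)\le I_p(1)+C(1+j)\delta^2.
\]
The radii with $\rho'>1$ lie within $O(\delta)$ of $1$, and contribute
$O(\delta^2)$. Summing over $j$ and using $\int_0^1\varpi=1$, we obtain
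$2n\omega_nD_p(1)\le I_p(1)+C\delta^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For $1-v\le\delta_n$, use Theorem~\ref{thm:main}. For $1-v>\delta_n$, the
lower bound follows from $I_p(r)\ge0$ once
$C_n\ge2n\omega_n\delta_n^{-2}$. In that range \eqref{eq:HHL} gives
\[
 r^{2-n}I_p(r)\le\frac{C(n)}{\omega_nv}
 \le\frac{C(n)}{\omega_n\delta_n^2}\,\frac{(1-v)^2}v.\qedhere
\]
\end{proof}

\end{document}
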